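\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline O}
\newcommand{\LOR}{\mathrm{LOR}}
\newcommand{\w}{{\mathrm w}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Old Routing Information and Optimal Delay\\in Many-Server Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
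\maketitle

\begin{abstract}
We find the smallest mean delay achievable in a heavily loaded system of many exponential servers when each service complet\-ion is reported to the dispatcher after a latency $\delta$.
At load $1-\eps$, with spare capacity bounded away from zero, joining a server with the fewest unacknowledged jobs is asymptotically optimal among all policies whenever $\eps^2(1+\delta)\to0$.
For longer latencies, no policy improves on random routing by more than a constant factor.
For bounded latency, the optimality gap is $o(1)$ and the optimum is explicit.
It is a staircase with steps at $\delta\asymp\eps,\eps^{1/2},\eps^{1/3},\ldots$, and it grows like $\log(1/\eps)/\log\log(1/\eps)$ when $\delta$ is fixed.
In nondegenerate slowdown, we identify the limiting stationary laws on and between the steps.
Each step makes one more queue-length level relevant to routing: join-idle-queue becomes unboundedly suboptimal beyond the first step, and idle-one-first beyond the second.
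\end{abstract}

\section{Introduction}
\label{sec:introduction}

A dispatcher knows where it has sent jobs, but it learns of a service completion only after a message has crossed the network.
With current information and identical exponential servers, join-the-shortest-queue (JSQ) is optimal~\cite{Winston1977}.
There is no comparable theorem for old information.
Joining the queue with the shortest expected length can be suboptimal even for two servers~\cite{KuriKumar1995}, and treating old queue lengths as current can be worse than routing at random~\cite{Mitzenmacher2000}.
We ask what the best achievable delay is when there are many servers, which policy attains it, and how much of the queue state that policy must use.

For zero latency, the last question has a short answer.
Let there be $N$ servers at load $1-\eps$, so that the spare capacity is $\Delta=N\eps$.
When $\Delta$ diverges and is at most of order $\sqrt N$, join-idle-queue (JIQ) has the same scaled stationary limits as JSQ~\cite{You2026}.
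In nondegenerate slowdown (NDS), where $\Delta$ is fixed, the dispatcher must also recognize queues with one job.
The resulting rule, idle-one-first (I1F), matches the limiting mean delay of JSQ, as predicted by Gupta and Walton~\cite{GuptaWalton2019} and proved by You~\cite{You2026}.
Both conclusions rely on an idle server being found as soon as it becomes idle.

We allow a latency $\delta$, measured in mean service times, and optimize over all policies that use the dispatcher's own history and the complete history of the servers up to $\delta$ time units ago.
A job is \emph{outstanding} if it has been dispatched and its completion has not yet been reported.
The least-outstanding-requests rule (LOR) joins a server with the fewest outstanding jobs.
It is the form in which JSQ is commonly implemented, and it uses neither the load nor the latency.

We prove that LOR is asymptotically optimal whenever $\eps\to0$, $\eps^2\delta\to0$, and $\Delta$ is bounded away from zero.
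This is exactly the range of latencies in which feedback can beat random routing by an unbounded factor (Corollary~\ref{cor:range}).
For bounded latency, we determine the optimal mean sojourn time up to an additive $o(1)$, by one formula valid from NDS to arbitrarily slow convergence of the load to one (Theorem~\ref{thm:optimal}).
Theorem~\ref{thm:law} gives the corresponding stationary laws, and Theorem~\ref{thm:long} gives the optimum for diverging latency.

The mechanism is a loss of capacity that the dispatcher cannot see in time.
A server with $k$ outstanding jobs is idle if it has finished all of them during the last $\delta$ time units.
For small $\delta$, this has probability about $\delta^k/k!$.
Stability allows an idle fraction of only $\eps$, so nearly every server must carry enough jobs to bring this probability down to order $\eps$.
The required number increases by one whenever $\delta$ passes a root of $\eps$.
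The dispatcher must then distinguish all queue lengths up to that number (Theorem~\ref{thm:depth}).
Thus the sufficiency of one or two levels of information is particular to latencies below $\eps$ or $\sqrt\eps$.
At $\eps=10^{-4}$, the latter scale is one percent of a service time.

\paragraph{Relation to earlier work.}
Table~\ref{tab:results} lists the optimal delay by latency.
Its first row agrees with the zero-latency theory; to our knowledge, the other rows are new.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lccc@{}}
\toprule
Latency & $\Delta\to\beta<\infty$ & $\Delta\to\infty$ & Source\\
\midrule
$\delta\ll\eps$ & JSQ value & $1$ & \cite{GuptaWalton2019,Winston1977,You2026} for $\delta=0$\\
$\delta\sim c\,\eps^{1/k}$ & Example~\ref{ex:steps} & $k+(1-k!/c^k)^+$ & Theorem~\ref{thm:optimal}\\
$\eps^{1/(k-1)}\ll\delta\ll\eps^{1/k}$, $k\ge2$ & $k+1/\beta$ & $k$ & Theorem~\ref{thm:optimal}\\
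$\delta>0$ fixed & \multicolumn{2}{c}{$\sim\log(1/\eps)/\log\log(1/\eps)$} & Theorem~\ref{thm:optimal}\\
$\log(1/\eps)\ll\delta\ll\eps^{-2}$ & \multicolumn{2}{c}{$\sim\sqrt{2\delta\log(1/(\eps\sqrt\delta))}$} & Theorem~\ref{thm:long}\\
$\delta\gtrsim\eps^{-2}$ & \multicolumn{2}{c}{of order $1/\eps$} & Corollary~\ref{cor:range}\\
\bottomrule
\end{tabular}
\caption{Optimal mean sojourn time over all policies as $\eps\to0$. LOR attains the first five rows.}
\label{tab:results}
\end{table}

Mitzenmacher~\cite{Mitzenmacher2000} studied sampling rules under old information, and Lipshutz~\cite{Lipshutz2019} posed load balancing with delayed information as an open problem.
For a fixed number of servers, Atar and Lipshutz~\cite{AtarLipshutz2021} derived diffusion limits for routing by estimated queue lengths.
Zhou, Shroff, and Wierman~\cite{ZhouShroffWierman2021} showed that outdated local estimates can preserve classical heavy-traffic optimality.
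A bounded latency is invisible on the scale of that criterion, whereas it can dominate the delay in our regimes.
Other work restricts the number of messages or the observed part of the state~\cite{ChadagaModiano2026,GamarnikTsitsiklisZubeldia2018,vanderBoorBorstVanLeeuwaarden2019}.
Keeping several requests outstanding to hide latency is an established systems technique~\cite{KogiasEtAl2019}.

A single server with delayed feedback is a lost-sales inventory system.
Jobs are stock, potential services are demands, and the outstanding count is the inventory position.
Base-stock rules for such systems go back to Karush~\cite{Karush1957}.
They are not optimal in general~\cite{Hill1999}, but become so in periodic review as the lost-sales penalty grows~\cite{HuhEtAl2009}.
Our inequality~\eqref{eq:inventory} is a standard comparison of that literature.
A dispatcher cannot order jobs when it wants them, however, and must place every arrival immediately.
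Controlling this coupling between servers is the main task in our upper bounds.

The NDS regime is due to Atar~\cite{Atar2012}.
From You~\cite{You2026} we take the balance equation between ordinary and idleness-weighted population laws, the cubic potential, the product test functions, and the geometric deficit bound.
They are used there with exact knowledge of the queues.
Here the routing rule acts on outstanding counts while service acts on true queues, so we apply these tools in two different filtrations.
All estimates that we use are proved below.

\paragraph{Organization.}
Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:common} develops estimates for arbitrary policies and for priority policies.
Section~\ref{sec:proofs} proves the theorems.
Three elementary lemmas are proved in the appendix.

\section{Old information and optimal performance}
\label{sec:model}

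Jobs arrive at $N$ first-come, first-served queues with infinite buffers as a Poisson process of rate $\lambda=N-\Delta>0$.
Put $\rho=\lambda/N$ and $\eps=1-\rho$.
The parameters $\Delta$ and $\delta\ge0$ depend on $N$.
Limits are taken as $N\to\infty$, and throughout we assume
\begin{equation}
 \eps\longrightarrow0,\qquad \inf_N\Delta>0.
 \label{eq:scaling}
\end{equation}
Service times are independent rate-one exponentials, generated by independent rate-one Poisson processes $D_i$ of potential services on $\R$.
A potential service completes a job if queue $i$ is nonempty and is otherwise \emph{lost}.
Let $L_i$ count lost services and $A_i$ count assignments to server $i$.
We write $D_i(a,b]$ for the count in $(a,b]$, and drop the index for sums over servers.
The system is empty until time zero, when arrivals begin.
Let $Q_i(t)$ be the number of jobs at server $i$, let $S=\sum_iQ_i$, and let $I$ be the number of idle servers.

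The dispatcher's information $\cG_t$ is generated by the arrivals and its own randomization up to time $t$, and by all the $D_i$ up to time $t-\delta$.
It includes every past assignment and the whole queue history up to $t-\delta$.
A \emph{policy} is any rule that assigns each arrival immediately and irrevocably using this information.
A transit time from dispatcher to servers can be absorbed into $\delta$ by shifting the servers' clocks.
The number of outstanding jobs at server $i$ is
\begin{equation}
 O_i(t)=Q_i(t-\delta)+A_i(t-\delta,t]=Q_i(t)+(D_i-L_i)(t-\delta,t].
 \label{eq:outstanding}
\end{equation}
It is $\cG_t$-measurable.
Write $\Ob=N^{-1}\sum_iO_i$.
In accordance with Little's law, the mean sojourn time of a policy and its optimal value are
\[
 \tau_N=\liminf_{T\to\infty}\frac1{\lambda T}\int_0^T\E S(t)\,\dd t,
 \qquad \tau_N^*=\inf_{\text{all policies}}\tau_N.
\]

The policies that we analyze in detail have the following form, where $\iota$ is the chosen server.

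\begin{assumption}[Priority of depth $r$]
\label{ass:priority}
The routing probabilities are a fixed function of $(O_i)_{i\le N}$.
For some $r=r_N\in\{1,2,\ldots,\infty\}$, an arrival joins a server with the smallest $O_i$ whenever $\min_iO_i<r$.
In every state, the probability that $O_\iota\ge m$ is at most $\#\{i:O_i\ge m\}/N$ for all $m$.
\end{assumption}

Depth $r=\infty$ is LOR.
If routing is uniform when $\min_iO_i\ge r$, depths one and two are JIQ and I1F applied to outstanding counts.
Under Assumption~\ref{ass:priority}, the system has a stationary law and $\tau_N$ is the stationary mean sojourn time (Lemma~\ref{lem:foundations}).

\subsection{Optimal delay across loading regimes}

Let $\pi_n=\pi(n)$ be the probability that a Poisson variable with mean $\delta$ is at least $n$, and extend $\pi$ to real arguments by linear interpolation.
For $x>1$, define
\begin{equation}
 g_N(x)=N\pi(x)+\frac{(2-x)^+}{x-1},\qquad
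 p_N(x)\propto\exp\Bigl\{-\Delta x-\int_x^\infty g_N(u)\,\dd u\Bigr\},
 \label{eq:formula}
\end{equation}
where $p_N$ is a probability density.
The first term of $g_N$ represents servers whose idleness has not yet been reported.
The second represents servers that are known to be idle and are waiting for an arrival.

\begin{theorem}[Optimal delay under bounded latency]
\label{thm:optimal}
If $\sup_N\delta<\infty$, then
\[
 \tau_N^*=\int_1^\infty x\,p_N(x)\,\dd x-\delta+o(1),
 \qquad \tau_N(\LOR)=\tau_N^*+o(1).
\]
\end{theorem}

To describe the limit laws, call integers $k=k_N\ge1$ a \emph{critical level} if either $k=1$ for all $N$ or $k\ge2$ for all $N$, and
\begin{equation}
 \pi_k/\eps\to\theta\in[0,\infty),\qquad \pi_{k-1}/\eps\to\infty,\qquad \Delta\to\beta\in(0,\infty].
 \label{eq:critical}
\end{equation}
For bounded latency, every subsequence has a further subsequence with a critical level (Lemma~\ref{lem:critical}).
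If $\beta=\infty$, let $\nu$ be the point mass at $v_*=(1-1/\theta)^+$, with $v_*=0$ when $\theta=0$.
If $\beta<\infty$, put
\[
 g(x)=\beta\theta(1-x)^++\ind_{\{k=1\}}\frac{(1-x)^+}{x},\qquad x>0,
\]
and let $\nu$ have density proportional to $\exp\{-\beta x-\int_x^\infty g\}$ on $(0,\infty)$.

\begin{theorem}[Stationary limits]
\label{thm:law}
Suppose that $\sup_N\delta<\infty$ and that $k$ is a critical level.
Under LOR, the stationary law of $S/N+\delta-k$ converges to $\nu$ in Wasserstein distance of order one.
\end{theorem}

In NDS, this law is optimal in likelihood ratio order as well as in mean (Proposition~\ref{prop:lower}).

\begin{example}[Between the steps]
Fix $k\ge2$ and let $\eps^{1/(k-1)}\ll\delta\ll\eps^{1/k}$.
Since $\pi_n\sim\delta^n/n!$, we have $\theta=0$.
In NDS, $S/N$ converges to $k$ plus an exponential variable of rate $\beta$.
This is the limit for a central queue~\cite{Atar2012,GuptaWalton2019}, shifted by $k-1$ jobs per server.
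If $\Delta\to\infty$, then $S/N\to k$.
\end{example}

\begin{example}[On a step]
\label{ex:steps}
Fix $k\ge1$ and let $\delta\sim c\,\eps^{1/k}$, so that $\theta=c^k/k!$.
In NDS with $k\ge2$, the limiting density of $S/N-k$ is proportional to
\[
 \exp\bigl\{-\beta x-\tfrac12\beta\theta\,((1-x)^+)^2\bigr\},\qquad x>0.
\]
For $k=1$, it has the additional factor $\min\{x,1\}e^{(1-x)^+}$.
Taking $k=1$ and $\theta=0$ recovers the JSQ law of~\cite{GuptaWalton2019,You2026}.
\end{example}

For fixed $\delta>0$, the relation $\pi_n\sim e^{-\delta}\delta^n/n!$ gives $\tau_N^*\sim k\sim\log(1/\eps)/\log\log(1/\eps)$.

\subsection{The number of queue-length levels that matter}

\begin{theorem}[Necessary and sufficient priority depth]
\label{thm:depth}
Suppose that $\sup_N\delta<\infty$, and consider policies of depth $r$ under Assumption~\ref{ass:priority}, with $\pi_\infty=0$.
\begin{enumerate}
\item[(a)] If $\pi_r/\eps\to0$, and either $r\ge2$ or $\Delta\to\infty$, then the conclusions of Theorems~\ref{thm:optimal} and~\ref{thm:law} hold with these policies in place of LOR.
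\item[(b)] If $\pi_r/\eps\to\infty$ and routing is uniform whenever $\min_iO_i\ge r$, then $\tau_N-\tau_N^*\to\infty$.
\end{enumerate}
\end{theorem}

Thus I1F is asymptotically optimal for $\delta\ll\sqrt\eps$, and its excess delay diverges for $\delta\gg\sqrt\eps$.
When $\Delta\to\infty$, the same holds for JIQ with threshold $\eps$.
No fixed depth suffices for a fixed positive latency.

\subsection{Long latencies}

Put $f(x)=(\delta+x)\log(1+x/\delta)-x$.
When $\eps^2\delta<1$, define $\ell>0$ and $s>0$ by
\[
 \ell=\log\frac1{\eps\sqrt\delta},\qquad f(s)=\ell.
\]

\begin{theorem}[Optimal delay under diverging latency]
\label{thm:long}
If $\delta\to\infty$ and $\eps^2\delta\to0$, then $\tau_N^*\sim\tau_N(\LOR)\sim s$.
\end{theorem}

If also $\delta\gg\ell$, then $s\sim\sqrt{2\delta\ell}$.
Uniform random routing needs no feedback and has $\tau_N=1/\eps$.
Comparison with it shows how long information remains useful.

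\begin{corollary}[The useful range of old information]
\label{cor:range}
If $\eps^2\delta\to0$, then $\tau_N(\LOR)/\tau_N^*\to1$ and $\eps\tau_N^*\to0$.
If $\liminf\eps^2\delta>0$, then $\liminf\eps\tau_N^*>0$.
\end{corollary}

\section{Uniform estimates for idleness and outstanding jobs}
\label{sec:common}

\subsection{Time averages and balance}

An arbitrary policy need not have a stationary law, so we work with time averages.
Fix a sequence of policies and horizons $T_N\ge e^N$.
From now on, $t$ is an independent uniform time in $[0,T_N]$, and $\E$ and $\Pp$ include the average over $t$.
Quantities without a time argument are evaluated at $t$.
Shifting $t$ by $u$ changes the law by at most $|u|/T_N$ in total variation.
We call $(t-\delta,t]$ the \emph{window} and write $A_i^\w,D_i^\w,L_i^\w$ for the counts in it.
Given $\cG_t$, the potential services in the window are independent Poisson processes.
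Hence the variables $Q_1,\ldots,Q_N$ are conditionally independent.

We write $\cL\Phi$ for the drift of a function $\Phi$.
For functions of $(Q_i)$, we use the full filtration, in which $Q_i$ decreases at rate $\ind_{\{Q_i>0\}}$.
For functions of $(O_i)$, we use $(\cG_t)$, in which $O_i$ decreases at rate $\ind_{\{Q_i(t-\delta)>0\}}$.
Server $i$ is \emph{active} when this rate is one, and $J=I(t-\delta)$ is the number of inactive servers.
Integrating the drift over $[0,T_N]$ gives
\begin{equation}
 \E\cL\Phi\ge0\quad\text{if $\Phi\ge0$ has polynomial growth and vanishes in the empty system.}
 \label{eq:balance}
\end{equation}
If instead $|\Phi|$ is bounded by a power of $N$, then $\E\cL\Phi$ is exponentially small.

For integers $j\ge0$, define
\[
 V_j=\sum_i(j-O_i)^+,\quad H_j=\sum_i(O_i-j)^+,\quad
 P_j=\sum_i((O_i-j)^+)^2,\quad Z_j=\#\{i:O_i>j\}.
\]
The \emph{overlap} $\Omega_j=\min\{V_j,H_j\}$ satisfies
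\begin{equation}
 H_j=N(\Ob-j)^++\Omega_j,\qquad V_j=N(j-\Ob)^++\Omega_j.
 \label{eq:overlap}
\end{equation}

\begin{lemma}[Foundations]
\label{lem:foundations}
(a) Under Assumption~\ref{ass:priority}, $\eps\,\E S\le N(1+\delta)$.
For each $N$, the time-averaged laws and mean populations converge to stationary values as the horizon grows.

(b) For any policies with $\E S$ and $\delta$ bounded by a power of $N$,
\[
 \E I=\Delta+o(1),\quad \E J=\Delta+o(1),\quad \E L^\w=\delta(\Delta+o(1)),\quad
 \frac{\E S}\lambda=\frac{\E\Ob}\rho-\delta+o(1).
\]
Moreover, for every integer $m\ge1$,
\begin{equation}
 \pi_m\,\E V_m\le\E L^\w.
 \label{eq:inventory}
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $Q_\iota\le O_\iota$, the mean drift of $\sum_iQ_i^2$ is at most $2\lambda\E\Ob+2N-2\E S$.
By~\eqref{eq:outstanding}, $\E\Ob\le\E S/N+\delta$, so~\eqref{eq:balance} gives the bound, for every horizon.
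The process regenerates whenever $\Ob$ reaches zero.
The bound keeps $\Ob$ below a constant for at least half of the time on average.
From such a state, with probability bounded below, all jobs finish within one time unit and none arrives for $2+\delta$ units.
Thus $\{\Ob=0\}$ has positive long-run frequency, and the cycles have finite mean.
The renewal-reward theorem gives the convergence.

(b) Flow balance gives $\E I=\Delta+\E S(T_N)/T_N$.
Also $\E S(u)\ge\E S(T_N)-\lambda(T_N-u)$ for $0\le u\le T_N$, so $T_N\E S\ge(\E S(T_N))^2/(2\lambda)$.
Hence $\E I-\Delta$ is exponentially small.
Shifting time gives the next two identities, and~\eqref{eq:outstanding} gives the fourth.
Finally, $L_i^\w\ge(D_i^\w-O_i)^+\ge(m-O_i)^+\ind_{\{D_i^\w\ge m\}}$ by~\eqref{eq:outstanding}, and $D_i^\w$ is independent of $O_i$.
\end{proof}

Part (a) bounds $\tau_N^*$ by a power of $N$ in all our theorems.
We may therefore consider only policies and horizons to which part (b) applies.

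\subsection{Idleness under an arbitrary policy}
\label{sec:arbitrary}

In this subsection, $\delta$ is bounded and $k$ is a critical level.
For a Poisson variable $Y$ of mean $\delta$, we use the elementary bounds
\begin{equation}
 \pi_{n+1}\le\frac{\delta\pi_n}{n+1},\qquad \pi_n\le\frac\delta n,\qquad
 \E(Y-n)^+=\sum_{m>n}\pi_m\le\delta\pi_n.
 \label{eq:poisson}
\end{equation}
The last follows by writing $\E(Y-n)^+$ as the integral over $u\in[0,\delta]$ of the probability that a Poisson variable of mean $u$ is at least $n$.

\begin{lemma}[Critical levels]
\label{lem:critical}
For bounded $\delta$, every subsequence has a further subsequence with a critical level.
Every critical level satisfies $\kappa:=2\delta/k\to0$, $\pi_{k+1}=o(\eps)$, and $\eps k\to0$.
\end{lemma}

The proof is in the appendix.
Define
\[
 v=\Ob-k,\qquad X=\frac SN+\delta-k,\qquad \widehat X=\E[X\mid\cG_t],\qquad
 p_i=\Pp(Q_i=0\mid\cG_t),\qquad \widehat I=\sum_ip_i.
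\]
Since $Q_i\ge O_i-D_i^\w$, we have $p_i\le\pi(O_i)$.
A job sent very recently makes $p_i$ much smaller than this bound.
The next lemma shows that no policy can exploit this effect at more than a vanishing fraction of the servers.

\begin{lemma}[Idleness forced by latency]
\label{lem:forced}
For every sequence of policies,
\[
 \E V_k=o(N),\qquad
 \E\bigl(V_1+\theta\Delta(1-v)^+-\widehat I\,\bigr)^+=o(\Delta).
\]
In particular, $\E(-v)^+\to0$.
\end{lemma}

\begin{proof}
By passing to subsequences, assume that $\delta\to0$ or $\inf\delta>0$.
In the first case, call server $i$ \emph{regular} if $A_i^\w=0$; then $p_i=\pi(O_i)$.
In the second case, $k\to\infty$.
Call server $i$ regular if $A_i^\w\le k^{1/3}$ and it received no job during the final fraction $k^{-1/3}$ of the window.
The expected number of other servers is at most $\lambda\delta$ in the first case and $2\lambda\delta k^{-1/3}$ in the second.
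Both are $o(N)$.

We claim that, for $m\in\{k-1,k\}$, every regular server with $O_i\le m$ has
\begin{equation}
 p_i\ge(1-o(1))\pi_m,
 \label{eq:regular}
\end{equation}
with a deterministic $o(1)$.
Only the second case needs proof.
Suppose that $D_i^\w\ge m$ and that at least $k^{1/3}$ of these potential services fall in the final part of the window.
If none of the $D_i^\w$ services is lost, the server is empty at $t$ by~\eqref{eq:outstanding}.
If one is lost, the server was empty during the window, and the final part clears the at most $k^{1/3}$ jobs assigned afterward.
Thus $p_i\ge\pi_m\Pp(\operatorname{Bin}(m,k^{-1/3})\ge k^{1/3})$, which proves~\eqref{eq:regular}.

For $k=1$, the first assertion follows from $V_1\le I$.
For $k\ge2$, \eqref{eq:regular} and $\E\widehat I=\Delta+o(1)$ give $\E\#\{i:O_i\le k-1\}\le o(N)+2\Delta/\pi_{k-1}=o(N)$.
Inequality~\eqref{eq:inventory} gives $\E V_{k-1}\le2\delta\Delta/\pi_{k-1}=o(N)$.
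The sum of these two expectations is $\E V_k$.

Each of the $V_1$ servers with $O_i=0$ has $p_i=1$.
The number with $1\le O_i\le k$ is $V_{k+1}-V_k-V_1\ge N(1-v)^+-2V_k$.
Apply~\eqref{eq:regular} with $m=k$ to the regular ones, and use $N\pi_k=(\theta+o(1))\Delta$ and $\E(1-v)^+\le1+\E V_k/N$.
\end{proof}

The next lemma passes from the true population to quantities known to the dispatcher, also under the idleness weight.

\begin{lemma}[True and estimated populations]
\label{lem:transfer}
For every sequence of policies, $\E|X-v|+\E|\widehat X-v|\to0$ and
\begin{equation}
 0\le\widehat X-v\le\min\Bigl\{\delta,\ \kappa\Bigl(\delta+\frac{A^\w+V_k}N\Bigr)\Bigr\}.
 \label{eq:estimate-gap}
\end{equation}
For every Lipschitz function $\chi$, $\E[I\chi(X)]=\E[\widehat I\chi(\widehat X)]+o(\Delta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:outstanding}, $X-v=(N\delta-D^\w+L^\w)/N$.
This gives the first assertion and the identity $\widehat X-v=\E[L^\w\mid\cG_t]/N\le\delta$.
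Put $q_i=Q_i(t-\delta)=O_i-A_i^\w$.
Then $L_i^\w\le(D_i^\w-q_i)^+$, whose conditional mean is at most $\delta\pi(q_i)$.
Considering $q_i\ge k/2$ and $q_i<k/2$ separately gives
\[
 \pi(q_i)\le\frac2k\{\delta+(k-q_i)^+\}\le\frac2k\{\delta+(k-O_i)^++A_i^\w\}.
\]
Summing proves~\eqref{eq:estimate-gap}.

Given $\cG_t$, the $Q_i$ are independent, with variances at most $\delta+\delta^2$ and means at most $O_i$.
Conditioning further on $Q_i=0$ leaves the other queues unchanged.
Therefore
\[
 \E[I\,|X-\widehat X|\mid\cG_t]\le\widehat I\sqrt{(\delta+\delta^2)/N}+\frac1N\sum_ip_iO_i.
\]
By~\eqref{eq:poisson}, $(n-k-1)^+\pi_n\le\delta\pi_{k+1}$ for all $n$, so the last term is at most $(k+1)\widehat I/N+\delta\pi_{k+1}$.
The expectation of the right side is $o(\Delta)$.
\end{proof}

\subsection{Estimates under priority}

The following bounds hold for every latency.
They extend the zero-latency estimates of You~\cite{You2026}.
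The first is obtained from a potential of the true queues, because the outstanding count of an inactive server does not decrease.

\begin{proposition}[Deficits and excesses]
\label{prop:priority}
Under Assumption~\ref{ass:priority}, let $0\le j\le r$ be an integer and put $B_j=\E[P_j;V_j>0]$.
Then
\begin{equation}
 B_j+\eps\,\E[P_j;V_j=0]\le(2+2\delta)\E H_j.
 \label{eq:cubic}
\end{equation}
If $j\ge1$, then
\begin{gather}
 \E[V_jH_j^2;Z_j\ge2\Delta]\le2NB_j,\qquad
 \E[H_j^2;V_j>0,Z_j<2\Delta]\le2\Delta B_j,\label{eq:product}\\
 \E[\Omega_jH_j]\le2\Delta B_j+(2NB_j)^{2/3},\qquad
 \E[V_1H_j^2]\le(N+\Delta^2)B_j.\label{eq:product-two}
\end{gather}
For $j\ge1$, $\Delta<K\le N$, $\varrho=(N-K)/\lambda$, and integers $x\ge1$,
\begin{equation}
 \Pp(V_j\ge x,Z_j\ge K)\le\frac{\varrho^x}{1-\varrho}\,\Pp(V_j=0).
 \label{eq:geometric}
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $j$.
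Put $u_i=(Q_i-j)^+$ and $o_i=(O_i-j)^+$, and apply~\eqref{eq:balance} to $\sum_i(u_i^3-u_i)$.
An arrival adds at most $3(o_\iota^2+o_\iota)$.
This is zero when $V>0$, and otherwise has conditional mean at most $3(P+H)/N$.
Services contribute $-3\sum_i(u_i^2-u_i)$ to the drift.
Since $o_i-D_i^\w\le u_i\le o_i$, we have $u_i^2-u_i\ge o_i^2-2o_iD_i^\w-o_i$.
Independence of $D_i^\w$ and $\cG_t$ now gives
\[
 0\le\rho\,\E[P+H;V=0]-\E P+(1+2\delta)\E H,
\]
which implies~\eqref{eq:cubic}.

The other test functions depend on $(O_i)$.
The deficit $V$ increases at rate at most $N-Z$, and decreases at rate $\lambda$ while positive.
These jumps leave $P$ and $Z$ unchanged.
Moreover, $P$ and $Z$ can increase only at an arrival with $V=0$, after which $V$ is still zero.
With $\Psi=P\ind_{\{Z\ge2\Delta\}}$, applying~\eqref{eq:balance} to $\Psi V(V-1)/2$ gives
\[
 0\le\E\bigl[\Psi\{V(\Delta-Z)+\lambda\ind_{\{V>0\}}\}\bigr].
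\]
Hence $\E[VZ\Psi]\le2\lambda B$.
Both bounds in~\eqref{eq:product} follow from $H^2\le ZP$.
The first bound in~\eqref{eq:product-two} follows from them, Jensen's inequality, and $(\Omega H)^{3/2}\le VH^2$.

The count $V_1$ increases at rate at most $N-V_1-Z_1$.
The same argument for $PV_1(V_1-1)/2$ gives
\[
 \E[V_1Z_1P]\le\E\bigl[P\{\Delta V_1-V_1^2+\lambda\ind_{\{V_1>0\}}\}\bigr]\le(\lambda+\Delta^2/4)B.
\]
Since $H^2\le Z_1P$, this proves the second bound in~\eqref{eq:product-two}.
Finally, \eqref{eq:balance} for $\ind_{\{V\ge x,Z\ge K\}}$ gives $\Pp(V=x,Z\ge K)\le\varrho\,\Pp(V=x-1,Z\ge K)$.
Iterating and summing proves~\eqref{eq:geometric}.
\end{proof}

Now let $\delta$ be bounded, let $k$ be a critical level, and assume the hypotheses of Theorem~\ref{thm:depth}(a).
They imply $r\ge k$, with $r\ge k+1$ if $\theta>0$ and $r\ge2$ if $\beta<\infty$.
Put $h=1+\E H_k/N$.
For $j\in\{k,k+1\}$ with $j\le r$, Proposition~\ref{prop:priority} gives
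\begin{equation}
 B_j\le C_0Nh,\qquad
 \E\Omega_j^2\le\E[\Omega_jH_j]\le C(\Delta N+N^{4/3})h=o(N^2)h,
 \label{eq:small-overlap}
\end{equation}
where $C_0=2+2\sup\delta$.
Here and below, $C$ denotes a constant independent of $N$.
By~\eqref{eq:overlap}, $h\le1+\E v^++o(1)h$.
Thus, for large $N$,
\begin{equation}
 h\le2(1+\E v^+).
 \label{eq:h}
\end{equation}

\begin{proposition}[Weighted idleness under priority]
\label{prop:weighted}
Let $\chi\ge0$ be Lipschitz and vanish on $(-\infty,a]$ for some $a>0$.
Then
\[
 \E[I\chi(X)]\le\E\bigl[\{V_1+\theta\Delta(1-v)^+\}\chi(v)\bigr]+o(\Delta)h.
\]
\end{proposition}

\begin{proof}
For $1\le m<k$, we have $\pi_m\le\delta/m\le\kappa(k-m)$.
The bound $p_i\le\pi(O_i)$ therefore gives
\begin{equation}
 \widehat I\le V_1+\kappa V_k+\pi_k\#\{i:O_i=k\}+N\pi_{k+1}.
 \label{eq:idle-upper}
\end{equation}
Let $\mathcal E=\{H_k\ge aN/2,\ V_k\le2H_k\}$.
On $\mathcal E$, the product $V_kH_k$ is at most $2H_k^2\ind_{\{V_k>0\}}$ and also at most $2V_kH_k^2/(aN)$.
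Use the first bound when $Z_k<2\Delta$ and the second otherwise.
Then~\eqref{eq:product}, \eqref{eq:product-two}, and $\inf\Delta>0$ give
\begin{equation}
 \E[(V_1+V_k)H_k/N;\mathcal E]\le C\Delta h,
 \qquad\text{and hence}\qquad \E[\widehat IH_k/N;\mathcal E]\le C\Delta h.
 \label{eq:on-E}
\end{equation}

We next replace $\widehat X$ by $v$.
The event $A^\w>N(\delta+1)$ has exponentially small probability.
It contributes $o(1)$, because $\widehat I\le N$ and $|\widehat X-v|\le\delta$.
Outside this event, \eqref{eq:estimate-gap} gives $\widehat X\le\{H_k-(1-\kappa)V_k\}/N+\kappa(2\delta+1)$.
For large $N$, the inequality $\widehat X>a$ then implies $\mathcal E$ and $\widehat X-v\le C\kappa H_k/N$.
If $\widehat X\le a$, then $\chi(\widehat X)=\chi(v)=0$.
Lemma~\ref{lem:transfer} and~\eqref{eq:on-E} now yield
\[
 \E[I\chi(X)]=\E[\widehat I\chi(v)]+o(\Delta)h.
\]

Insert~\eqref{eq:idle-upper}, and note that $\chi(v)\le C\ind_{\mathcal E}H_k/N$.
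The second and fourth terms contribute $o(\Delta)h$, as does the third if $\theta=0$.
If $\theta>0$, use $\#\{i:O_i=k\}\le V_{k+1}=N(1-v)^++\Omega_{k+1}$ and $\chi(v)\le C(1+H_{k+1}/N)$.
By~\eqref{eq:small-overlap}, the overlap contributes $o(\Delta)h$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

In the first three subsections, $\delta$ is bounded and $k$ is a critical level.

\subsection{The lower bound for all policies}

\begin{proposition}[Lower bound]
\label{prop:lower}
Every sequence of policies satisfies $\liminf\E v\ge\int x\,\nu(\dd x)$.
If $\beta<\infty$ and $\E v$ is bounded, then every subsequential limit $\mu$ of the law of $v$ dominates $\nu$ in likelihood ratio order.
It equals $\nu$ if, along that subsequence,
\begin{equation}
 \limsup\E[I\chi(X)]\le\int\chi g\,\dd\mu
 \quad\text{for all nonnegative }\chi\in C_c^1((0,\infty)).
 \label{eq:equality-condition}
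\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:forced} gives $\liminf\E v\ge0$ and $\theta\,\E(1-v)^+\le1+o(1)$.
These prove the claim for $\beta=\infty$.

Let $\beta<\infty$.
We may assume that $\E v$ is bounded.
Along a subsequence, $(v,V_1)$ converges in law to a pair $(x,V)$ with $x\sim\mu$ supported on $[0,\infty)$ and $\E V\le\beta$.
The law of $X$ also converges to $\mu$.
We may further assume that the measures $\E[I;X\in\cdot\,]$ converge vaguely to a finite measure $\eta$.
For $\varphi'\in C_c^\infty(\R)$, Taylor's formula gives
\[
 N\cL\varphi(X)=(I-\Delta)\varphi'(X)+\Bigl(1-\frac{\Delta+I}{2N}\Bigr)\varphi''(X)+O(N^{-1}).
\]
Taking expectations and limits shows that the distributional derivative of $\mu$ on $\R$ is $\eta-\beta\mu$.
Thus $\mu$ has a density $p$ of bounded variation.

We show that $\eta\ge g\mu$ on $(0,\infty)$.
Let $\chi\in C_c^1((0,\infty))$ be nonnegative.
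By Lemmas~\ref{lem:forced} and~\ref{lem:transfer}, for every $n$,
\[
 \E[I\chi(X)]\ge\E\bigl[\bigl\{\min(V_1,n)+\theta\Delta\min((1-v)^+,1)\bigr\}\chi(\widehat X)\bigr]-o(1).
\]
The factor in braces is bounded, so $\widehat X$ can be replaced by $v$.
Letting $N\to\infty$ and then $n\to\infty$ gives $\int\chi\,\dd\eta\ge\E[\{V+\beta\theta(1-x)^+\}\chi(x)]$.
This suffices when $k\ge2$.

When $k=1$, the count $V_1$ increases at rate at least $N(1-v)^+-2V_1-J$ and decreases at rate at most $\lambda$.
Apply the balance relation to $\chi(v)\ind_{\{V_1>n\}}$ and divide by $N$.
The jumps of $v$ contribute $O(N^{-1})$, so in the limit
\[
 \Pp(V=n+1\mid x)\ge(1-x)^+\Pp(V=n\mid x),\qquad n\ge0.
\]
Multiplying by $n+1$ and summing gives $\E[V\mid x]\ge(1-x)^+/x$.
Hence $\eta\ge g\mu$ in this case too.

It follows that $p'\ge(g-\beta)p$ on $(0,\infty)$ in the sense of distributions.
The density of $\nu$ satisfies the corresponding equality, so the ratio of $p$ to that density is nondecreasing.
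This is likelihood ratio domination, and Fatou's lemma gives the bound on the mean.
Under~\eqref{eq:equality-condition}, $\eta=g\mu$ on $(0,\infty)$ and the ratio is constant.
\end{proof}

\subsection{The upper bound under priority}

\begin{proposition}[Convergence under priority]
\label{prop:upper}
Under the hypotheses of Theorem~\ref{thm:depth}(a), the laws of $v$ and $X$ converge to $\nu$ in Wasserstein distance of order one.
\end{proposition}

\begin{proof}
Fix $z>0$.
Applying~\eqref{eq:balance} to $((X-z)^+)^2/2$ gives, for large $N$,
\begin{equation}
 \Delta\,\E(X-z)^+\le\Pp(X>z-1/N)+\E[I(X-z)^+].
 \label{eq:population}
\end{equation}
Since $(v-z)^+\le H_k^2/(zN^2)$, \eqref{eq:product-two} gives $\E[V_1(v-z)^+]\le C_0(1+\eps\Delta)h/z$.
Proposition~\ref{prop:weighted} and $\E|X-v|\to0$ therefore imply
\begin{equation}
 \E\bigl[\{1-\theta(1-v)^+\}(v-z)^+\bigr]
 \le\frac{\Pp(X>z-1/N)}\Delta+\Bigl\{\frac{C_0}{z\Delta}+o(1)\Bigr\}h.
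 \label{eq:closing}
\end{equation}
By~\eqref{eq:h}, $h\le2\{1+z+\E(v-z)^+\}$.

\emph{Diverging spare capacity.}
If $\beta=\infty$, take any $z>v_*$.
The factor $1-\theta(1-v)^+$ is bounded below by a positive constant on $\{v\ge z\}$, so~\eqref{eq:closing} gives $\E(v-z)^+\to0$.
Together with $\liminf\E v\ge v_*$, this proves $\E|v-v_*|\to0$.

\emph{NDS.}
If $\beta<\infty$, take $z\ge1$, so that the left side of~\eqref{eq:closing} is $\E(v-z)^+$.
One sufficiently large $z$ shows that $h$ is bounded.
Letting $z\to\infty$ then shows that $v$ is uniformly integrable.
It remains to verify~\eqref{eq:equality-condition}.
By Proposition~\ref{prop:weighted}, it is enough to show that
\begin{equation}
 \E[V_1\chi(v)]\le\E\Bigl[\frac{b(v)}{1-b(v)}\chi(v)\Bigr]+o(1),
 \qquad b(x)=\ind_{\{k=1\}}(1-x)^+.
 \label{eq:known-idle}
\end{equation}

The count $V_1$ increases at rate at most $N-V_1$ and decreases at rate $\lambda$ while positive.
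Balance for $V_1^3-V_1$ gives $\E V_1^3\le\Delta\E V_1^2+2N\E V_1+o(1)$.
Since $(\E V_1^2)^2\le\E V_1\,\E V_1^3$ and $\E V_1=O(1)$, we obtain $\E V_1^2=O(\sqrt N)$.

Put $j=\max\{k,2\}\le r$.
When $v>0$, \eqref{eq:overlap} bounds the number of servers with $O_i=1$ by $Nb(v)+\Omega_j$.
This also bounds the rate at which $V_1$ increases.
Apply~\eqref{eq:balance} to $\widetilde\chi(v)V_1(V_1+1)/(2N)$, where $\widetilde\chi=\chi/(1-b)$ is Lipschitz.
The jumps of $v$ contribute $O(\E(V_1+1)^2/N)=o(1)$, so
\[
 \rho\,\E[V_1\widetilde\chi(v)]\le\E\bigl[(V_1+1)\{b(v)+\Omega_j/N\}\widetilde\chi(v)\bigr]+o(1).
\]
By~\eqref{eq:small-overlap}, $\E\Omega_j^2=O(N^{4/3})$.
Cauchy--Schwarz gives $\E[(V_1+1)\Omega_j]/N=O(N^{-1/12})$.
Rearranging proves~\eqref{eq:known-idle}, and Proposition~\ref{prop:lower} identifies every limit as $\nu$.
\end{proof}

\subsection{Optimality and priority depth}

The following deterministic lemma is proved in the appendix.

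\begin{lemma}[Limit of the explicit formula]
\label{lem:formula}
For bounded $\delta$ and a critical level $k$, $\int xp_N(x)\,\dd x-k\to\int x\,\nu(\dd x)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:optimal}, \ref{thm:law}, and~\ref{thm:depth}(a)]
By Lemma~\ref{lem:critical}, it suffices to consider a subsequence with a critical level.
Choose policies and horizons with $\E S/\lambda\le\tau_N^*+1/N$.
Lemma~\ref{lem:foundations} and Proposition~\ref{prop:lower} give
\[
 \tau_N^*\ge k-\delta+\int x\,\nu(\dd x)-o(1).
\]
For a priority policy, choose $T_N$ so large that the time-averaged law of $S$ and its mean are within $1/N$ of their stationary values.
Proposition~\ref{prop:upper} gives the stationary limit.
Since $\eps k\to0$, it also gives $\tau_N=k-\delta+\int x\,\nu(\dd x)+o(1)$.
Lemma~\ref{lem:formula} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(b)]
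Along a subsequence with a critical level, the hypothesis forces $r\le k-1$ for large $N$.
Let $n_m=\E\#\{i:O_i=m\}$.
For $m\ge r$, a server with $O_i=m$ receives jobs at rate at most one.
Applying~\eqref{eq:balance} to $Z_m$ gives
\[
 n_{m+1}\le n_m+\E\#\{i:O_i=m+1,\ i\text{ is inactive}\}.
\]
Hence $n_m\le n_{k-1}+\E J=o(N)$ uniformly in $m\ge k-1$, by Lemma~\ref{lem:forced}.
For every fixed $n$, the expected number of servers with $O_i\le k+n$ is therefore $o(N)$.
Since $\E V_k=o(N)$, it follows that $\E v\to\infty$, whereas $\tau_N^*-k$ is bounded.
\end{proof}

\subsection{Long latencies}

Assume now that $\delta\to\infty$ and $\eps^2\delta\to0$.
Then $\ell\to\infty$, $\delta=o(N^2)$, and $\eps\delta=\sqrt\delta\,e^{-\ell}$.
Since $f(x)\le x^2/(2\delta)$, we have $s/\sqrt\delta\to\infty$.

The bound $p_i\le\pi(O_i)$ is now too weak, by a factor of about $\sqrt\delta$.
We replace it with a pathwise bound on lost services.
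Put
\[
 M_i=\sup_{t-\delta<u\le t}D_i(u-\delta,u]-\delta.
\]

\begin{lemma}[Lost services at a given level]
\label{lem:scan}
For every $m$, at most $(M_i+\delta-m)^+$ services of server $i$ are lost in the window at times when $O_i\ge m$.
For $\gamma>0$ and integers $n\ge1$,
\[
 \E e^{\gamma M_i}\le16n\exp\{(1+1/n)\delta(e^\gamma-1-\gamma)\}.
\]
\end{lemma}

The proof is in the appendix.
We say that an event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-c})$ for every $c$.
Such statements remain true when $t$ is shifted by at most $2\delta$.

\begin{lemma}[Balance of outstanding counts]
\label{lem:gap}
Under LOR, there is a constant $C$ such that, with overwhelming probability,
\[
 \Ob(t)\le\min_iO_i(t-\delta)+C\sqrt\delta.
\]
\end{lemma}

\begin{proof}
\emph{Upper deviations.}
For $0\le u\le t$,
\[
 N\{\Ob(t-u)-\Ob(t)\}\le D(t-u-\delta,t-\delta]-A(t-u,t].
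\]
As a process in $u$, the right side is a difference of independent Poisson processes of rates $N$ and $\lambda$.
Apply exponential maximal inequalities separately to $u\le\delta$ and to the increments after $\delta$.
With overwhelming probability, for all such $u$,
\[
 \Ob(t-u)\le\Ob(t)+G_0+(u-\delta)^+/4,\qquad
 G_0=\eps\delta+\sqrt{\delta/N}\log N+1=o(\sqrt\delta).
\]

Suppose that $O_i(t)>0$ and that the last assignment to server $i$ was at time $t-u$.
Under LOR, $O_i(t-u)\le\Ob(t-u)+1$.
If $u\le\delta$, then $O_i(t)\le O_i(t-u)$.
If $u>\delta$, the server was busy throughout $(t-u,t-\delta]$, and $O_i(t)\le O_i(t-u)-D_i(t-u,t-\delta]$.
In both cases,
\[
 O_i(t)\le\Ob(t)+G_0+1+\xi_i,\qquad
 \xi_i=\sup_{x\ge0}\{x/4-D_i(t-\delta-x,t-\delta]\}.
\]
The $\xi_i$ are independent, with a fixed law having exponential tails.
Thus, with overwhelming probability, $\sum_i(\Ob-O_i)^+=\sum_i(O_i-\Ob)^+\le G_1N$, where $G_1=G_0+C$.
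In particular, $Z_j\ge N/2$ for $j=\lfloor\Ob-2G_1\rfloor$ whenever this level is positive.

\emph{Lower deviations.}
The sum $\sum_{j\ge1}\Pp(V_j=0)=\E\min_iO_i$ is bounded by a power of $N$.
We may therefore sum~\eqref{eq:geometric} over all levels.
With overwhelming probability, no level has both $Z_j\ge N/2$ and $V_j\ge\log^2N$, and no level has both $Z_j\ge N-\log^2N$ and $V_j\ge\delta^{1/4}$.
The second statement uses $\delta\to\infty$.
For $j=\lfloor\Ob-2G_1\rfloor\ge2$, the first statement gives $Z_{j-1}\ge N-V_j\ge N-\log^2N$, and the second then gives $V_{j-1}<\delta^{1/4}$.
Hence, with overwhelming probability,
\begin{equation}
 \min_iO_i\ge\Ob-G_2,\qquad G_2=2G_1+2+\delta^{1/4}=o(\sqrt\delta).
 \label{eq:gap}
\end{equation}
This is trivial if $j\le1$.

\emph{Growth over one window.}
With overwhelming probability, $\Ob\ge A^\w/N\ge\delta-G_0$, and so $\min_iO_i\ge\delta-G_0-G_2$.
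Services are lost at total rate at most $N$.
Markov's inequality therefore shows that, with overwhelming probability, none is lost in the window at a time when this lower bound fails.
Lemma~\ref{lem:scan} then gives $L^\w\le\sum_i(M_i^++G_0+G_2)$.
The $M_i$ are independent, and $\E e^{M_i/\sqrt\delta}\le C$ by the same lemma.
Thus $L^\w\le CN\sqrt\delta$ with overwhelming probability.
Apply this to the preceding window in the identity
\[
 N\{\Ob(t)-\Ob(t-\delta)\}=A(t-\delta,t]-(D-L)(t-2\delta,t-\delta].
\]
It follows that $\Ob(t)\le\Ob(t-\delta)+C\sqrt\delta$ with overwhelming probability.
Combining this with~\eqref{eq:gap} at time $t-\delta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Fix $0<a<1/2$.
By Lemma~\ref{lem:foundations} and $\eps\delta=o(s)$, it suffices to estimate $\E\Ob-\delta$.

\emph{Lower bound.}
Let $m=\lceil\delta+(1-2a)s\rceil$, so that $\sqrt m=o(s)$.
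Stirling's formula gives $\Pp(D_i^\w=n)\ge(e\sqrt n)^{-1}e^{-f(n-\delta)}$.
For large $N$ and $m\le n\le m+\sqrt m$, convexity gives $f(n-\delta)\le f((1-a)s)\le(1-a)\ell$.
Hence $\pi_m\ge ce^{-(1-a)\ell}$ for a constant $c>0$.
For any policy, \eqref{eq:inventory} now yields
\[
 m-\E\Ob\le\frac{\E V_m}N\le\frac{2\eps\delta}{\pi_m}\le C\sqrt\delta\,e^{-a\ell}=o(s).
\]
Since $a$ is arbitrary, $\tau_N^*\ge(1-o(1))s$.

\emph{Upper bound.}
Consider LOR, and put $z=\delta+(1+2a)s$ and $m_0=\lceil\delta+(1+a)s\rceil$.
The total outstanding count rises at rate $\lambda$ and falls at rate $N-J$.
As in~\eqref{eq:population},
\[
 \Delta\,\E(\Ob-z)^+\le1+\E[J(\Ob-z)^+].
\]
By~\eqref{eq:cubic} with $j=0$, $\E\Ob^2$ is bounded by a power of $N$.
The exceptional event in Lemma~\ref{lem:gap} therefore contributes $o(1)$, by Cauchy--Schwarz.
Outside it, $(\Ob(t)-z)^+\le(O_i(t-\delta)-m_0)^+$ for every $i$ and large $N$.
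Shifting time forward by $\delta$ can only increase the average of a nonnegative quantity that vanishes at negative times.
Consequently,
\[
 \E[J(\Ob-z)^+]\le\sum_i\sum_{m>m_0}\Pp(Q_i=0,O_i\ge m)+o(1).
\]
Each probability is the average rate of lost services of server $i$ at times when $O_i\ge m$.
Cover $[0,T_N]$ by intervals of length $\delta$ and apply Lemma~\ref{lem:scan} to each.
For every $\gamma>0$, this gives
\[
 \Pp(Q_i=0,O_i\ge m)\le\frac2\delta\,\E(M_i+\delta-m)^+
 \le\frac2{\delta\gamma}e^{-\gamma(m-\delta)}\E e^{\gamma M_i}.
\]
Take $n=\lceil1/a\rceil$ in that lemma and $\gamma=\log(1+s/\delta)$.
Then $\delta(e^\gamma-1-\gamma)-\gamma s=-\ell$ and $\gamma\ge1/(2\sqrt\delta)$.
Summing the geometric series gives
\[
 \E[J(\Ob-z)^+]\le\frac{CN}{\delta\gamma^2}e^{-(1+a)\ell}+o(1)\le C\Delta\sqrt\delta\,e^{-a\ell}+o(1).
\]
Thus $\E\Ob\le z+o(s)$.
Letting $a\downarrow0$ proves $\tau_N(\LOR)\le(1+o(1))s$.
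\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
For the first assertion, pass to subsequences on which $\delta$ is bounded or diverges.
In the bounded case, use Theorem~\ref{thm:optimal}, $\tau_N^*\ge1-o(1)$, and $\eps k\to0$.
In the other case, use Theorem~\ref{thm:long} and $s=O(\sqrt{\delta\ell}+\ell)$, which gives $\eps s\to0$.

For the second assertion, suppose that $\eps\tau_N^*\to0$ along a subsequence, and put $\delta'=\max\{(\tau_N^*)^2,1/\eps\}$.
Then $\delta'\to\infty$, $\eps^2\delta'\to0$, and eventually $\delta'\le\delta$.
A policy for latency $\delta$ is also a policy for latency $\delta'$.
Theorem~\ref{thm:long} therefore gives $\tau_N^*/\sqrt{\delta'}\to\infty$, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

In a heavily loaded many-server system, the age of routing information determines both the attainable delay and the amount of information worth using.
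Counting unacknowledged jobs is asymptotically optimal for every latency that is small compared with $\eps^{-2}$.
Older information improves on random routing by at most a constant factor.
Within the useful range, the optimal delay and the required priority depth first change at latency $\eps$, and change again at each root of $\eps$.

Our results do not determine the optimal constant when $\eps^2\delta$ stays away from zero, or the optimum at fixed load and fixed latency.
The inventory analogy suggests that the timing of assignments matters in those regimes, so that outstanding counts alone should not suffice.
General service times, random latencies, and several dispatchers that cannot see one another's recent assignments are also outside our analysis.

\appendix

\section{Poisson estimates and the explicit formula}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Suppose that $k\ge1$ and $\pi_k=O(\eps)$.
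Along any subsequence with $\delta$ bounded below, this forces $k\to\infty$.
Hence $\delta/k\to0$, and~\eqref{eq:poisson} gives $\pi_{k+1}=o(\eps)$.
If also $\pi_{k-1}\ge\eps$, the bound $\pi_{k-1}\le\delta^{k-1}/(k-1)!$ gives $k=O(\log(1/\eps))$, so $\eps k\to0$.

For existence, let $n\ge1$ be minimal with $\pi_n\le\eps$.
If $\pi_{n-1}/\eps\to\infty$ along a subsequence, take $k=n$.
Otherwise $\pi_{n-1}/\eps$ is bounded, and we take $k=n-1$, which is eventually positive.
In that case, $\pi_{k-1}/\eps\ge(k/\delta)\pi_k/\eps\ge k/\delta\to\infty$.
A further subsequence gives the remaining conditions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Let $U+k$ have density $p_N$.
The logarithmic derivative of the density of $U$ is $g_N(k+x)-\Delta$.
If it is at most $-c<0$ to the right of $z$, then $\E(U-z)^+\le1/c$.
The symmetric bound holds to the left.
Fix $0<a<1$.
For $x\le-a$, either $k=1$ and $x$ is outside the support, or $g_N(k+x)\ge aN\pi_{k-1}\gg\Delta$.
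Uniformly in $x\ge a$,
\[
 g_N(k+x)=\theta\Delta(1-x)^++\ind_{\{k=1\}}\frac{(1-x)^+}x+o(\Delta).
\]
If $\beta=\infty$, these estimates and the monotonicity of $g_N$ give $\E|U-v_*|\to0$.
If $\beta<\infty$, they give $\E(-U-a)^+\to0$, a uniformly exponential right tail, and convergence of the logarithmic derivative to $g-\beta$ on $[a,\infty)$.
That derivative is always at least $-\Delta$, so $p_N\le\Delta$ and $\Pp(|U|\le a)\le2a\Delta$.
Letting $a\downarrow0$ proves convergence to $\nu$, including the mean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scan}]
Let $u$ be the last time in the window at which a service is lost while $O_i\ge m$.
All the services being counted lie in $(u-\delta,u]$.
Since $Q_i(u)=0$, \eqref{eq:outstanding} gives $L_i(u-\delta,u]=D_i(u-\delta,u]-O_i(u)\le M_i+\delta-m$.

For the moment bound, split the range of $u$ into $n$ intervals of length $\delta/n$.
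On each, $D_i(u-\delta,u]-\delta$ is a sum of three independent compensated Poisson counts.
One is over a fixed interval of length $\delta-\delta/n$.
The other two are martingales run for time at most $\delta/n$, one forward and one backward.
For each of these, Doob's $L^2$ inequality bounds the expected supremum of its exponential by four times the terminal expectation.
Multiplying the three bounds and summing over the $n$ intervals proves the claim.
\end{proof}

\end{document}
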